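\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ti}{\tilde}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cl}{\mathrm{cl}}

\title{Special subvarieties of cyclic Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear series on a curve of genus $g$ determines $N$ special subvarieties in the Prym variety of a cyclic \'etale cover of degree $N$. We show that, for a very general curve and $N>\sqrt g$, they are algebraically equivalent exactly when the Brill-Noether number is positive. When this number is zero, the finitely many series give linearly independent classes in the Griffiths group, whose Beauville degree is the Clifford index of the series.
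\end{abstract}

\maketitle

\section{Introduction.}

The ground field is $\bC$. Given a variety $X$, we write $A_r(X)$ for the group of $r$-cycles with rational coefficients modulo algebraic equivalence, and $A_r(X)_{\bC}$ for its complexification. A very general point is one outside a suitable countable union of proper closed subsets.

On an abelian variety $X$ there is a decomposition
$$A_r(X)=\bigoplus_s A_r(X)_{(s)},$$
where push-forward by multiplication by $k$ acts on the summand of \emph{Beauville degree} $s$ as $k^{2r+s}$, [Be86]. Cycles of degree $s\ge1$ are homologically trivial, and cycles of degree $s\ge 2$ are also in the kernel of the Abel-Jacobi map. The Ceresa cycle [Ce] gives a non-zero class with $s=1$. Non-zero classes with $s\ge2$ were found on Prym varieties and Jacobians by Fakhruddin [Fa], using ideas of Nori [No], and on Jacobians of plane curves by Voisin [Vo].

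Let $\ti C\to C$ be a connected \'etale cover of a curve of genus $g$, with cyclic Galois group $G=\langle\tau\rangle$ of order $N$. Its Prym variety $P$ is the identity component of the kernel of the norm map. The divisors on $\ti C$ lying over the members of a $g^r_d$ on $C$ fall into $N$ families. These give $r$-cycles $V_0,\dots,V_{N-1}$ on $P$, the \emph{special subvarieties} (see Section \ref{SecSpecial}). They are homologically equivalent if $2r<d$.

For $N=2$ these cycles were studied by Welters [We] and Beauville [Be82]. Arap proved that $V_0$ and $V_1$ are then algebraically equivalent if the Brill-Noether number $\rho=g-(r+1)(g-d+r)$ is positive and $W^r_d(C)$ is reduced of dimension $\rho$, [Ar, Thm.1.3]. He also deduced from Ceresa's theorem that they may be inequivalent for a $g^1_3$, [Ar, Rem.3.8]. For arbitrary $N$ and the canonical series, the special subvarieties are the cycles by which Schoen represented Weil's Hodge classes, see [Sc] and [PZ].

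In Section \ref{SecSpecial} we extend Arap's theorem to all curves and all degrees.

\begin{theorem}\label{IntroPositive}
If $\rho>0$, the special subvarieties associated to any $g^r_d$ on any smooth curve are algebraically equivalent.
\end{theorem}

On a general curve the only other case is $\rho=0$. Then $W^r_d(C)$ is a finite set, of cardinality
\begin{equation}\label{Castelnuovo}
g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!},
\end{equation}
[ACGH, Ch.V], and each $L\in W^r_d(C)$ has its own special subvarieties $V_i(L)$. Our main result, proved in Sections \ref{SecIndep} and \ref{SecClasses}, is the following.

\begin{theorem}\label{IntroMain}
Let $C$ be very general, and assume that $\rho=0$ and $0<2r<d$. The classes
$$v_\chi(L)=\sum_{i=0}^{N-1}\chi(\tau^i)\,[V_i(L)]_{(d-2r)},$$
where $L\in W^r_d(C)$ and $\chi$ is a character of $G$ of order greater than $\min\{r+1,\,g-d+r\}$, are linearly independent in $A_r(P)_{\bC}$.
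\end{theorem}

The Beauville degree here is $d-2r=r(g-d+r-1)$. Except for the $g^1_3$ in genus $4$ it is at least $2$, so the Abel-Jacobi map does not detect these classes. Together the two theorems lead to a criterion that holds for special subvarieties of every dimension.

\begin{corollary}\label{IntroCor}
Let $C$ be very general and consider a $g^r_d$ on $C$ with $0<2r<d$. Assume that $N\ge r+2$ or $N>\sqrt g$. If $\rho>0$, all the special subvarieties are algebraically equivalent. Otherwise no two of them are, and no difference $[V_i]-[V_k]$ with $i\ne k$ belongs to the tautological ring of $P$.
\end{corollary}

To prove Theorem \ref{IntroMain} we specialize to an explicit cycle on a power of a cyclic cover of the line, and then let the branch points of this cover collide in $r+1$ clusters. On the resulting nodal curve we evaluate a logarithmic version of the infinitesimal invariant introduced by Voisin in [Vo].

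\begin{remark}
The proof needs the lower bound on the order of $\chi$, see Remark \ref{RemBound}. In particular, this article does not settle the case $\rho=0$ for double covers.
\end{remark}

\subsection*{Notation and conventions}
$C$ is a smooth connected projective curve of genus $g\ge2$, and $b=g-d+r$, so that $\rho=g-(r+1)b$. For a curve $X$, the $d^{\mathrm{th}}$ power and symmetric product are $X^d$ and $X_d$. The Jacobian of $\ti C$ is $\ti J$, and $\sigma\colon\ti C^d\to\ti J$ is the abelian sum mapping for a fixed base point. The Abel-Prym curve is the image of an Abel curve under $1-\tau\colon\ti J\to P$. As in [Ar, Def.1.1], the tautological ring of $P$ is the smallest subring of $A(P)$ which contains the class of this curve and is stable under the Pontryagin product, the maps $k_*$ and $k^*$, and the Fourier transform (for the induced polarization).

If $G$ acts on a curve $X$, then $G^d\rtimes S_d$ acts on $X^d$. A cycle or a cohomology class $Z$ on $X^d$ has \emph{type} $\chi$ if it is symmetric and $\gamma^*Z=\chi(\gamma_1\cdots\gamma_d)Z$ for all $\gamma\in G^d$. The projector onto this eigenspace is $e_\chi$. We use freely that a cycle in a family is algebraically trivial on the very general fiber if and only if it is so on the geometric generic fiber.

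\section{Special subvarieties of a cyclic cover.}\label{SecSpecial}

The group of components of the kernel of the norm map is the cokernel of $H_1(\ti C,\bZ)\to H_1(C,\bZ)$, which is $G$. The element $\gamma$ corresponds to the component containing the divisors $\gamma x-x$. Therefore $J'_d:=\Pic^d(\ti C)/P$ is a connected \'etale $G$-cover of $\Pic^d(C)$. Let $C'_d\to C_d$ be its pull-back. The natural morphism
$$q\colon\ti C^d\to C'_d$$
is the quotient by the kernel of the product map $G^d\rtimes S_d\to G$. It factors through $\ti C_d$. Both $q$ and $\ti C_d\to C'_d$ are finite surjections of smooth varieties, hence are flat.

A $g^r_d$ on $C$ is a subvariety $\mathfrak g\simeq\bP^r$ of $C_d$, which is contracted in $\Pic^d(C)$. Its preimage in $C'_d$ is a disjoint union of $N$ copies $\mathfrak g_i=\tau^i\mathfrak g_0$, $i\in\bZ/N$.

\begin{definition}
The \emph{special subvariety} $V_i$ is the cycle obtained by pulling $\mathfrak g_i$ back to $\ti C_d$, pushing it forward to $\Pic^d(\ti C)$, and translating it into $P$. For a complete series $\mathfrak g=|L|$ and a character $\chi$ of $G$ we put
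$$Z_\chi(L)=\sum_i\chi(\tau^i)\,q^*[\,|L|_i\,]\ \in\ A_r(\ti C^d)_{\bC}.$$
\end{definition}

The cycle $Z_\chi(L)$ has type $\chi$. Another choice of $|L|_0$ multiplies it by a root of unity. In $A_r(\ti J)_\bC$ we have
\begin{equation}\label{sigmaZ}
\sigma_*Z_\chi(L)=d!\sum_i\chi(\tau^i)[V_i(L)].
\end{equation}
For $\chi\ne1$ the cohomology of $\ti C^d$ of type $\chi$ lies in $H^1(\ti C)^{\otimes d}$. This is why the $V_i$ are homologically equivalent when $2r\neq d$.

The idea of varying the special subvarieties over a connected cover of $W^r_d(C)$ is due to Izadi, see [Ar, Prop.3.3]. We obtain the connectedness from [FL].

\begin{proof}[Proof of Theorem \ref{IntroPositive}]
Let $W'$ be the preimage of $W^r_d(C)$ in $J'_d$. If $b\le0$, then $W'=J'_d$. Otherwise $W^r_d(C)$ is a degeneracy locus, of expected dimension $\rho$, of a map of vector bundles $E\to F$ on $\Pic^d(C)$ with $E^*\otimes F$ ample, [ACGH, Ch.VII, \S2]. Ampleness is preserved by the finite pull-back to $J'_d$. By [FL], such a degeneracy locus on an irreducible projective variety is connected whenever its expected dimension is positive. So $W'$ is connected.

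It follows that $H=G^r_d(C)\times_{\Pic^d(C)}\Pic^d(\ti C)$ is connected, since $H\to W'$ is a proper surjection with connected fibers. A point of $H$ determines a series $\mathfrak g$, one of its lifts $\mathfrak g_i$, and a translation of the corresponding coset onto $P$. The pull-backs of these lifts to $\ti C_d$ form a flat family over $H$. Thus all the $V_i$ are members of one connected family of cycles on $P$.
\end{proof}

The next lemma allows us to interchange $r+1$ and $b$.

\begin{lemma}\label{residual}
Let $r\ge1$ and $b\ge2$. Let $L_1,\dots,L_k$ be line bundles of degree $d$ with $h^0=r+1$. If the classes $Z_{\chi^{-1}}(K_C\otimes L_j^{-1})$ are linearly independent, then so are the classes $Z_\chi(L_j)$.
\end{lemma}

\begin{proof}
Put $e=2g-2-d$, and let $I\subset C_d\times C_e$ be the scheme of pairs of divisors whose sum is canonical. It has dimension $g-1$. It is also the zero scheme in $C_d\times|K_C|$ of the evaluation section of $K^{[d]}\boxtimes\mc O(1)$, where $K^{[d]}$ is the bundle with fiber $H^0(K_C|_D)$ at $D$.

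Let $L$ be one of the $L_j$ and $M=K_C\otimes L^{-1}$. Over $|L|$ there is an exact sequence
\begin{multline*}
0\to H^0(M)\otimes\mc O(-1)\to H^0(K_C)\otimes\mc O\to K^{[d]}\\
\to H^0(L)^*\otimes\mc O(-1)\to\mc O\to0,
\end{multline*}
whose last map is that of the Euler sequence. Hence on $|L|\times|K_C|$ the evaluation section has the smooth zero scheme $|L|\times|M|$, with excess bundle $\Omega_{|L|}(1)\boxtimes\mc O(1)$. The degree of $c_r(\Omega_{\bP^r}(1))$ is $(-1)^r$. By the excess intersection formula [Fu, Thm.6.3], the correspondence $I$ takes $|L|$ to $(-1)^r|M|$.

Now let $I'\subset C'_d\times C'_e$ be the fiber of the addition map to $J'_{2g-2}$ over a point above $K_C$. It is open and closed in the preimage of $I$, and its part over $|L|_i$ is $|L|_i\times|M|_{c-i}$ for some $c$ depending on $L$. The computation above is compatible with \'etale pull-back, so $I'$ takes $|L|_i$ to $(-1)^r|M|_{c-i}$. The lemma follows, because $I'$ does not depend on $L$ and $q^*$ is injective on $A_r(C'_d)_\bC$.
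\end{proof}

\section{Independence of the cycles attached to isolated series.}\label{SecIndep}

Throughout this section $\rho=0$ and $0<2r<d$. Equivalently,
$$r\ge1,\qquad b\ge2,\qquad g=(r+1)b,\qquad d=r(b+1).$$

\subsection{A cycle on a cyclic cover of the line}\label{SubLine}
Assume that $N>b$ and that $\chi$ is faithful. Put $m_0=N-b$ and $m_1=\dots=m_b=1$. These are positive integers with sum $N$. Take distinct points $x_{li}\in\bC$, for $0\le l\le r$ and $0\le i\le b$. Let $B=\bP^1$, and let $\ti B\to B$ be the cover
\begin{equation}\label{cover}
y^N=\prod_{l,i}(x-x_{li})^{m_i},
\end{equation}
with $G$ acting by $\gamma^*y=\chi(\gamma)^{-1}y$. It restricts to an \'etale cover $\ti U\to U$ of the complement of the $x_{li}$. Put
$$Q_l=\prod_i(x-x_{li}),\qquad f_l=\prod_{k\ne l}Q_k.$$
The polynomials $f_0,\dots,f_r$ span a base point free $g^r_d$ on $B$. If $f=\sum c_lf_l$, then
\begin{equation}\label{values}
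f(x_{li})=c_lf_l(x_{li}).
\end{equation}
So the members of this series which are supported in $U$ form the torus $\mathfrak d=\{c_0\cdots c_r\ne0\}\subset U_d$.

As in Section \ref{SecSpecial}, the quotient of $\ti U^d$ by the kernel of $G^d\rtimes S_d\to G$ is an \'etale $G$-cover $U'_d\to U_d$. Its function field is generated by $y_1\cdots y_d$. By (\ref{values}), over $\mathfrak d$ we have
$$(y_1\cdots y_d)^N=\kappa\cdot\Big(\frac{c_0\cdots c_r}{(c_0+\dots+c_r)^{r+1}}\Big)^N,\qquad \kappa=\prod_{l,i}\big((-1)^df_l(x_{li})\big)^{m_i}.$$
Hence the cover splits over $\mathfrak d$ into sheets $\mathfrak d_i=\tau^i\mathfrak d_0$, which correspond to the $N^{\mathrm{th}}$ roots of $\kappa$. Let $\Sigma_i\subset\ti B^d$ be the closure of the preimage of $\mathfrak d_i$. It is generically reduced, since the general member of $\mathfrak d$ is reduced. We obtain an $r$-cycle of type $\chi$ on $\ti B^d$:
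$$Z=\sum_i\chi(\tau^i)[\Sigma_i].$$

For each $l$ attach a smooth rational curve $E_l$ to $B$ at the $b+1$ points $x_{l0},\dots,x_{lb}$. The result is a stable curve $C_0$ of genus $(r+1)b=g$.

\begin{lemma}\label{uniqueL}
There is exactly one line bundle $L_0$ on $C_0$ which has degree $d$ on $B$, degree $0$ on every $E_l$, and $h^0\ge r+1$. The restriction to $B$ identifies $H^0(L_0)$ with $\langle f_0,\dots,f_r\rangle$, and the Petri map of $L_0$ is surjective.
\end{lemma}

\begin{proof}
By (\ref{values}), the ratio of the equations of two members of $\mathfrak d$ is constant on $\{x_{l0},\dots,x_{lb}\}$ for each $l$. So all members of $\mathfrak d$ define the same line bundle $L_0$ on $C_0$, and $h^0(L_0)\ge r+1$.

Let $L'$ be any line bundle of this multidegree. Since $d<(r+1)(b+1)$, the map $H^0(L')\to\bigoplus_lH^0(E_l,L')\simeq\bC^{r+1}$ is injective. If $h^0(L')\ge r+1$, it is bijective. A section which is non-zero on $E_l$ and zero on the other $E_k$ restricts on $B$ to a non-zero multiple of $f_l$. The divisor of a general section thus lies in $\mathfrak d$, and $L'\simeq L_0$.

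The space $H^0(\omega_{C_0})$ consists of the forms on $B$ with at most simple poles at the $x_{li}$, whose residues add up to zero for each $l$. It is spanned by the forms $p\,dx/Q_l$ with $\deg p<b$. The forms $p\,dx/(Q_0\cdots Q_r)$ with $\deg p<b$ therefore define sections of $\omega_{C_0}\otimes L_0^{-1}$, and their products with the $f_l$ span $H^0(\omega_{C_0})$.
\end{proof}

\subsection{Monodromy}
Let $k$ be an algebraic closure of the function field of $M_g$, let $\Pi$ be its Galois group, and let $C_k$ be the geometric generic curve. Connected \'etale $G$-covers of $C_k$ correspond to surjections $\phi\colon H_1(C_k,\bZ/N)\to G$.

\begin{lemma}\label{monodromy}
The group $\Pi$ acts transitively on the set of pairs $(\phi,L)$ with $L\in W^r_d(C_k)$.
\end{lemma}

\begin{proof}
By [EH87, Thm.1], $\Pi$ is transitive on $W^r_d(C_k)$. It is enough to show that the kernel $\Pi_0$ of this action maps onto $\mathrm{Sp}_{2g}(\bZ/N)$, since the latter group is transitive on the surjections $\phi$.

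For a general rational curve with $g$ cusps, the Brill-Noether scheme in the compactified Jacobian is finite and reduced, [EH83, Thm.4.5 and Sec.9]. By openness the same is true for a general irreducible curve with one node, cf.\ the proof of [Ar, Prop.3.4]. So the relative Brill-Noether scheme is finite and unramified over the generic point of this boundary divisor, and $\Pi_0$ contains the inertia groups there. By the Picard-Lefschetz formula their images contain the transvections in primitive vectors, which generate $\mathrm{Sp}_{2g}(\bZ/N)$.
\end{proof}

\subsection{Logarithmic cycle classes}\label{SubLog}
Let $S$ be a smooth irreducible variety and $t$ a function on $S$ whose zero scheme $S_0$ is a smooth irreducible divisor. By a \emph{nodal family} we mean a flat projective family of connected nodal curves over $S$, smooth outside $S_0$, with an \'etale local equation $vw=t^m$ at each node. Let $\mc X$ be a fiber product of nodal families and $\mc X^\circ$ its part over $S\setminus S_0$. The embedding $\mc X^\circ\subset\mc X$ is toroidal. The sheaves $\Omega^p_{\mc X}(\log)$ of absolute forms with logarithmic poles along the boundary are locally free, and their cohomology is unchanged by toroidal resolutions, [KKMS].

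Given a cycle $\Gamma$ of codimension $p$ on $\mc X^\circ$, we take the Hodge class of its closure in such a resolution and obtain
$$\cl(\Gamma)\in H^p(\mc X,\Omega^p_{\mc X}(\log)).$$
This class lifts to cohomology with supports in the closure of $\Gamma$ in $\mc X$. A cycle contained in a boundary component has class zero, because the Gysin map is the connecting map of the residue sequence. Thus $\cl(\Gamma)$ depends only on the rational equivalence class of $\Gamma$ on $\mc X^\circ$, and it commutes with pull-back.

Fix $s\in S_0$ and let $X$ be the fiber of $\mc X$ over $s$. Define
$$\Lambda=\textstyle\bigwedge^\bullet\big(\Omega^1_S(\log)|_s\big/\langle dt/t\rangle\big),\qquad \mc A_X=\bigwedge^\bullet\big(\Omega^1_{\mc X}(\log)|_X\big/\langle dt/t\rangle\big).$$
Then $\Lambda^1$ is the cotangent space of $S_0$ at $s$, and $\mc A_X$ is a sheaf of graded $\Lambda$-algebras. For a single nodal family with fiber $D$ there is an exact sequence
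\begin{equation}\label{cotangent}
0\to\Lambda^1\otimes\mc O_D\to\mc A^1_D\to\omega_D\to0,
\end{equation}
and for products we have $\mc A_{D\times X}=\mc A_D\boxtimes_\Lambda\mc A_X$. We write $\cl_s(\Gamma)\in H^p(X,\mc A^p_X)$ for the image of $\cl(\Gamma)$.

The following is the analog, at a nodal fiber, of [Vo, Prop.1.4].

\begin{proposition}[Rigidity]\label{rigidity}
Let $Z$ be a cycle of codimension $p$ on $\mc X^\circ$ with complex coefficients, which is algebraically trivial on the geometric generic fiber. Then for general $s\in S_0$,
$$\cl_s(Z)\in\Lambda^1\cdot H^p(X,\mc A_X^{p-1}).$$
\end{proposition}

\begin{proof}
Over a finite extension of $\bC(S)$, the cycle $Z$ is rationally equivalent to a linear combination of cycles $o_1^*\Gamma-o_2^*\Gamma$. Here $\Gamma$ is a family of cycles parametrized by a smooth projective geometrically connected curve, and $o_1,o_2$ are rational points of this curve. After enlarging the extension, these pointed curves have semistable reduction at a place over $S_0$.

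Let $S'$ be a small neighborhood of this place in the normalization of $S$. We may assume that $S'$ is smooth and that its reduced boundary divisor is \'etale over $S_0$. Then $\Omega^1_{S'}(\log)$ is the pull-back of $\Omega^1_S(\log)$. So the base change to $S'$ does not alter $\Lambda$, $\mc A_X$ or $\cl_s(Z)$, provided we keep the original function $t$ in their definition. It is thus enough to treat $Z=o_1^*\Gamma-o_2^*\Gamma$, where $\mc D$ is a nodal family, $o_1,o_2$ are sections through its smooth locus, and $\Gamma$ is a cycle on $(\mc D\times_S\mc X)^\circ$.

Let $D$ be the fiber of $\mc D$ over $s$. Put $H=H^p(X,\mc A_X)$ and $\bar H=H/\Lambda^1H$. If $O\subset D$ is an affine open set, then $\mc A_D(O)$ is a free $\Lambda$-module by (\ref{cotangent}). Computing with a \v Cech covering of $X$, we get
$$H^p(O\times X,\mc A_{D\times X})=\mc A_D(O)\otimes_\Lambda H.$$
The projection $\mc A_D\to\mc O_D$ maps this group to $\mc O_D(O)\otimes\bar H$. The images of $\cl_s(\Gamma)$ for varying $O$ glue to a regular function $D\to\bar H$. It is constant, because $D$ is complete, connected and reduced.

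Pull-back by $o_j$ is induced by a homomorphism of graded $\Lambda$-algebras $\mc A_D(O)\to\Lambda$, which in degree $0$ is evaluation at $o_j(s)$. Hence the value of our function at $o_j(s)$ is the image of $\cl_s(o_j^*\Gamma)$ in $\bar H$. The two values agree, so $\cl_s(Z)\in\Lambda^1H$.
\end{proof}

\subsection{Main result}
The essential step concerns the cycle of Section \ref{SubLine}.

\begin{proposition}\label{line}
Let $N>b$ and let $\chi$ be faithful. For a suitable choice of the points $x_{li}$, the class of $Z$ in $A_r(\ti B^d)_\bC$ is non-zero.
\end{proposition}

We first deduce the theorem of this section from the proposition.

\begin{theorem}\label{independent}
If $C$ is very general and $\chi$ has order greater than $\min\{r+1,b\}$, then the classes $Z_\chi(L)$, $L\in W^r_d(C)$, are linearly independent in $A_r(\ti C^d)_\bC$.
\end{theorem}

\begin{proof}
The cycle $Z_\chi(L)$ is the pull-back of the corresponding cycle for the cover $\ti C/\ker\chi$, and this pull-back is injective. So we may assume that $\chi$ is faithful. By Lemma \ref{residual} we may also assume that $N>b$. We work with $C_k$. By Lemma \ref{monodromy} it suffices to find one cover, one $L_1\in W^r_d(C_k)$, and a linear map which kills $Z_\chi(L)$ for all $L\ne L_1$ but does not kill $Z_\chi(L_1)$.

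Choose the $x_{li}$ as in Proposition \ref{line}. Identify $E_l$ with $\bP^1$ so that its nodes are at the $x_{li}$. Let $\ti E_l\to E_l$ be the cover $y^N=\prod_i(x-x_{li})^{m_i}$, with the opposite action $\gamma^*y=\chi(\gamma)y$. Gluing the $\ti E_l$ equivariantly to $\ti B$ gives a connected admissible $G$-cover $\ti C_0\to C_0$, branched only at the nodes. Its versal deformation space is finite and surjective over that of $C_0$, [ACV]. Hence there is a smoothing $\ti{\mc C}\to\mc C$ over $T=\mathrm{Spec}\,\bC[[z]]$, such that the generic point of $T$ maps to the generic point of $M_g$. We embed $k$ in the algebraic closure of $\bC((z))$, and we replace $T$ by finite covers whenever needed.

Specialization of cycles [Fu, 20.3] preserves algebraic equivalence, even though the special fiber is singular. Indeed, take a regular semistable model of the parameter curve. The refined fibers of a family of cycles are algebraically equivalent along each component of its special fiber, and this special fiber is connected. Specializing and then restricting to an open subset, we get a linear map
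$$\mathrm{sp}\colon A_r(\ti C_k^d)_\bC\to A_r(\ti U^d)_\bC.$$

Consider the Brill-Noether scheme in the relative Picard scheme of $\mc C/T$ of multidegree $(d,0,\dots,0)$. By Lemma \ref{uniqueL} its special fiber is the single point $L_0$. This point is reduced, since its tangent space is the annihilator of the image of the Petri map. The scheme is determinantal, so it has dimension at least $\rho+1=1$ at $L_0$. Consequently it has exactly one section $\mc L$. Let $L_1$ be the generic fiber of $\mc L$.

Put $\mc U=\mc C\setminus\bigcup E_l$, a smooth curve over $T$ with special fiber $U$. Suppose that $\mathrm{sp}\,Z_\chi(L)\ne0$. Then the closure of $|L|$ in the relative symmetric product $\mc U_d$ meets the special fiber. So some member of $|L|$ extends to a relative divisor contained in $\mc U$ and finite over $T$. This extends $L$ to a line bundle of multidegree $(d,0,\dots,0)$, and therefore $L=L_1$.

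Since $h^0(L_0)=r+1$, all sections of $L_0$ extend to $\mc L$. The closure of $|L_1|$ in $\mc U_d$ is thus smooth over $T$, with special fiber $\mathfrak d$. The \'etale $G$-cover $\mc U'_d$ splits over the generic fiber of this closure, hence over all of it. It follows that $\mathrm{sp}\,Z_\chi(L_1)$ is the restriction of $Z$ to $\ti U^d$, up to a root of unity.

Finally, the kernel of $A_r(\ti B^d)\to A_r(\ti U^d)$ is spanned by subvarieties on which some coordinate is a ramification point, [Fu, Ex.10.3.4]. Such a subvariety is fixed by a non-trivial element of one factor of $G^d$, so it is killed by $e_\chi$. Since $Z=e_\chi Z\ne0$, the restriction of $Z$ to $\ti U^d$ is non-zero.
\end{proof}

The proof of Proposition \ref{line} requires two constructions. The first is a degeneration of $\ti B$. Fix distinct numbers $a_0,\dots,a_r$ and put
$$x_{li}=a_l+t^2u_{li},\qquad u_{l0}=0,\quad u_{l1}=1.$$
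The parameters are $t$ and the $u_{li}$ with $2\le i\le b$. Let $S_0$ be the locus where $t=0$ and $u_{l0},\dots,u_{lb}$ are distinct for each $l$. It has dimension $n=(r+1)(b-1)$. The function $\kappa$ is a non-zero constant on $S_0$. Let $S$ be a small \'etale neighborhood of $S_0$ on which $\kappa$ has an $N^{\mathrm{th}}$ root. Put
$$v_l=(x-a_l)/t,\qquad u_l=(x-a_l)/t^2.$$
Blow up $\bP^1\times S$ along the loci $x-a_l=t=0$, and then along the loci $v_l=t=0$. We get a nodal family $\mc B$. Its fiber over $s\in S_0$ consists of $B$, of lines $R_l$ with coordinate $v_l$, and of lines $F_l$ with coordinate $u_l$. The line $R_l$ meets $B$ at $v_l=\infty$, and it meets $F_l$ at the point $v_l=0$, $u_l=\infty$. The branch points extend to the disjoint sections $u_l=u_{li}$.

Let $\mc Y$ be the normalization of $\mc B$ in the cover (\ref{cover}), and $Y$ its fiber over $s$. Since $\sum m_i=N$, the function $\epsilon=y/\prod_l(x-a_l)$ satisfies
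$$\epsilon^N=\prod_{l,i}(1-u_{li}/u_l)^{m_i}.$$
The right side is a unit away from the branch sections. So $\mc Y\to\mc B$ is \'etale there, and $\mc Y$ is a nodal family. On $Y$ we have $\epsilon^N=1$ over $B$ and the $R_l$, while over $F_l$
\begin{equation}\label{onF}
(\epsilon u_l)^N=\prod_i(u_l-u_{li})^{m_i}.
\end{equation}
We apply Section \ref{SubLog} to the $d^{\mathrm{th}}$ fiber power $\mc X$ of $\mc Y$. The cycles $Z$ form a cycle of codimension $d-r$ on $\mc X^\circ$, again denoted by $Z$. The forms $du_{li}$ with $i\ge2$ are a basis of $\Lambda^1$.

\medskip

The second construction is a cohomology class on $Y^d$. In $\mc A^1_Y$ the forms $d\log(x-a_l)$, $d\log v_l$ and $d\log u_l$ coincide. We denote them by $\lambda_l$. Note that $\lambda_l$ vanishes over $R_k\cup F_k$ for $k\ne l$. Over $F_l$, and for $1\le i\le b$, consider
$$\beta_{li}=\epsilon u_l\,d\log(1-u_{li}/u_l)=\frac{\epsilon}{1-u_{li}/u_l}\,(u_{li}\lambda_l-du_{li}).$$
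The first expression is regular at the ramification points, because there the logarithmic form has at most simple poles and $\epsilon u_l$ vanishes by (\ref{onF}). The second shows that $\beta_{li}$ is a regular section of $\mc A^1_Y$ at the nodes, with value $\epsilon(u_{li}\lambda_l-du_{li})$.

Let $\Delta\subset Y$ be the preimage of the points $v_l=1$ of the lines $R_l$. We define the following meromorphic sections of $\mc A_Y$; in each case the values agree at the nodes.

\smallskip
1. $\theta_l$ equals $\beta_{l1}$ over $F_l$, and $\epsilon\lambda_l$ elsewhere. Its only poles lie over $x=\infty$, and the differences $\theta_l-\theta_0$ are regular.

2. $\alpha_{li}$, for $2\le i\le b$, equals $u_{li}\beta_{l1}-\beta_{li}$ over $F_l$, equals $\epsilon\,du_{li}/(1-v_l)$ over $R_l$, and is zero elsewhere.

3. $h$ equals $-\epsilon$ over $B$, equals $\epsilon v_l/(1-v_l)$ over each $R_l$, and is zero over the $F_l$.
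\smallskip

The complex $\mc K=[\mc O(\Delta)\to\mc O(\Delta)|_\Delta]\otimes\mc A_Y$, whose differential $\partial$ takes polar parts, is a $\Lambda$-flat resolution of $\mc A_Y$. Let $w_l$ be the polar part of $\epsilon/(1-v_l)$ over $R_l$. Then
\begin{equation}\label{differential}
\partial(\theta_l-\theta_0)=0,\qquad\partial\alpha_{li}=w_l\,du_{li},\qquad\partial h=w_0+\dots+w_r.
\end{equation}
Let $\mathsf K$ be the complex of free $\Lambda$-modules with basis $\theta_l-\theta_0$ (for $l\geq 1$), $\alpha_{li}$, $h$, $w_l$ and differential (\ref{differential}). Signs are governed by the total degree, so $h$ is even and the other generators are odd.

The $d^{\mathrm{th}}$ external power of $\mc K$ over $\Lambda$ resolves $\mc A_{Y^d}$. There is a map of complexes from the graded symmetric power $\Sym^d_\Lambda\mathsf K$ to its global sections, given by
\begin{equation}\label{symmetrize}
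\xi_1\cdots\xi_d\mapsto\sum_{\nu\in S_d}p_{\nu(1)}^*\xi_1\cdots p_{\nu(d)}^*\xi_d,
\end{equation}
where the $p_j$ are the projections. Its image has type $\chi^{-1}$. Put
$$\Theta=\prod_{l=1}^r(\theta_l-\theta_0),\qquad\alpha_l=\prod_{i=2}^b\alpha_{li},\qquad\mu_l=\prod_{i=2}^bdu_{li},$$
and, for $0\le k\le r$,
$$\varphi_k=\mu_k\,\Theta\prod_{l\ne k}w_l\alpha_l.$$
This is an element of $\Sym^d_\Lambda\mathsf K$, since $r+rb=d$. It is a cocycle, since $w_l^2=0$. Let
$$\Phi\in H^r(Y^d,\mc A^{r+n}_{Y^d})$$
be the class defined by $\varphi_0$. It has the following two properties, whose proofs are postponed.

\begin{lemma}\label{socle}
$\Lambda^1\cdot\Phi=0$.
\end{lemma}

\begin{lemma}\label{pairing}
For every $s\in S_0$, the product $\cl_s(Z)\cdot\Phi$ is non-zero.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{line}]
Suppose that $Z$ is algebraically trivial on the geometric generic fiber over $S$. By Proposition \ref{rigidity} and Lemma \ref{socle}, $\cl_s(Z)\cdot\Phi=0$ for general $s\in S_0$. This contradicts Lemma \ref{pairing}. Hence a very general point of $S$ provides the required $x_{li}$.
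\end{proof}

\begin{proof}[Proof of Lemma \ref{socle}]
Clearly $du_{ki}\cdot\varphi_k=0$. It is therefore enough to show that $\varphi_k$ is cohomologous to $\pm\varphi_0$ for each $k\geq1$. The elements $h$ and $\sum w_l$ span a contractible summand of $\mathsf K$. Dividing by it does not change the cohomology of the symmetric power, so we may impose $h=0$ and $\sum w_l=0$.

Let $\delta_l$ be the even $\Lambda$-linear derivation which sends $\alpha_{li}$ to $du_{li}$ and kills the other generators. The $\delta_l$ commute, and
$$\partial=\sum_lw_l\delta_l,\qquad\delta_l^{\,b-1}\alpha_l=(b-1)!\,\mu_l.$$
The element $\Upsilon=\Theta\prod_{l\ne0,k}w_l\alpha_l$ is a cocycle, and $\Upsilon w_0=-\Upsilon w_k$. Put
$$\xi=\sum_{j=0}^{b-2}\delta_k^{\,j}\,\delta_0^{\,b-2-j}(\alpha_0\alpha_k).$$
Then
\begin{align*}
\pm\,\partial(\Upsilon\xi)=\Upsilon w_k(\delta_k-\delta_0)\xi
&=\Upsilon w_k(\delta_k^{\,b-1}-\delta_0^{\,b-1})(\alpha_0\alpha_k)\\
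&=(b-1)!\,\Upsilon w_k(\alpha_0\mu_k-\mu_0\alpha_k).
\end{align*}
Here $\Upsilon w_k\alpha_0\mu_k=\pm\varphi_k$ and $\Upsilon w_k\mu_0\alpha_k=\pm\varphi_0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{pairing}]
The product lies in
$$H^d(Y^d,\mc A^{d+n}_{Y^d})=H^d(Y^d,\omega_{Y^d})\otimes\Lambda^n,$$
and we shall compute its trace. The cocycle representing $\Phi$ is supported on the closed set $\Xi\subset Y^d$ of points which, for each $l=1,\dots,r$, have a coordinate over the point $v_l=1$. The product thus comes from cohomology with supports in $\bar Z\cap\Xi$, where $\bar Z$ is the closure in $\mc X$ of the support of $Z$.

First we describe $\bar Z$ near a point $\mathbf y$ of $\bar Z\cap\Xi$. For $1\le l\le r$ choose a coordinate of $\mathbf y$ over $v_l=1$, and let $z_l$ be the function $v_l$ of that coordinate. A nearby point of $Z$ lies over the divisor of a polynomial $f=\sum c_kf_k$ which vanishes at the points $a_l+tz_l$. Write $c_k=-t^{b+1}c'_k$ for $k\ge1$. Dividing by $Q_0\cdots Q_r$, we see that, for $v$ near a non-zero value, the equation $f(a_l+tv)=0$ reads
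\begin{equation}\label{neck}
\frac{c_0}{Q_0(a_l+tv)}=\frac{c'_l}{\prod_i(v-tu_{li})}+t^{b+1}\sum_{k\ne0,l}\frac{c'_k}{Q_k(a_l+tv)}.
\end{equation}
Modulo $t$ this is $c'_l=c_0\,v^{b+1}/(a_l-a_0)^{b+1}$. Substituting $v=z_l$ gives $r$ linear equations in $c_0,c'_1,\dots,c'_r$. They have a unique solution up to scale. It is given by $c_0=1$ and by units $c'_l$ depending regularly on the $z_l$ and on the point of $S$.

For this solution, (\ref{neck}) has $b+1$ simple roots
$$v\equiv\zeta z_l\pmod t,\qquad\zeta^{b+1}=1.$$
As $l$ varies, these account for all $r(b+1)=d$ zeros of $f$. We conclude that $\bar Z\cap\Xi$ consists of the points over the orderings of the $d$ distinct points $v_l=\zeta$, where $1\le l\le r$ and $\zeta^{b+1}=1$. They are smooth points of $Y^d$ and form one orbit of $G^d\rtimes S_d$. Near each of them $\bar Z$ is smooth over $S$, with fiber coordinates $z_1,\dots,z_r$, and the multiplicity of $Z$ along it is a root of unity.

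The trace is therefore a sum of Grothendieck residues at these points. Since $Z$ has type $\chi$ and the cocycle has type $\chi^{-1}$, all the residues are equal. We compute one at a point $\mathbf y$ where $\epsilon=1$ in every coordinate.

Exactly $r$ coordinates of $\mathbf y$ lie on $\Delta$. So near $\mathbf y$ the cocycle is the polar part of
$$\pm\frac{\mu_0\,\eta}{(1-z_1)\cdots(1-z_r)},$$
where $\eta$ is the symmetrization of $\Theta\alpha_1\cdots\alpha_r$, as in (\ref{symmetrize}), over the other $rb$ coordinates. Up to a root of unity, the residue is the coefficient of $dz_1\cdots dz_r$ in the restriction of $\mu_0\eta$ to $\bar Z$, evaluated at $\mathbf y$.

On $\bar Z$ the other coordinates are $v_l\equiv\zeta z_l$ with $\zeta\ne1$. Both $t$ and $dt=t\cdot dt/t$ vanish in $\mc A_{Y^d}$. Hence, at $\mathbf y$, the coordinate indexed by $(l,\zeta)$ pulls $\theta_l-\theta_0$ back to $dz_l$ and $\alpha_{li}$ back to $du_{li}/(1-\zeta)$. It pulls the other factors of $\Theta\alpha_1\cdots\alpha_r$ back to zero. A non-zero term of $\eta$ thus assigns, for each $l$, the factor $\theta_l-\theta_0$ to one root $\zeta\neq1$, and the $b-1$ factors $\alpha_{li}$ to the remaining roots $\zeta'\neq1$ in any order. This gives $\eta=\pm c^r\,dz_1\cdots dz_r\,\mu_1\cdots\mu_r$, where
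$$c=(b-1)!\sum_{\zeta\ne1}\ \prod_{\zeta'\ne1,\zeta}\frac1{1-\zeta'}
=(b-1)!\,\frac{\sum_{\zeta\ne1}(1-\zeta)}{\prod_{\zeta\ne1}(1-\zeta)}=(b-1)!,$$
because the last sum and product are both equal to $b+1$. Since $\mu_0\cdots\mu_r$ spans $\Lambda^n$, the residue is non-zero, and so is the trace.
\end{proof}

\begin{remark}\label{RemBound}
The hypothesis $N>b$ was used to write $N$ as a sum of $b+1$ positive integers. The cover (\ref{onF}) is then unramified at infinity, and the eigenspace of $H^1$ that we use consists of holomorphic forms alone; compare the signature formula in [DM, \S2]. This is what makes the forms $\beta_{li}$ regular, and hence what gives $\partial(\theta_l-\theta_0)=0$. The restriction comes from the method, and we do not claim that it is necessary.
\end{remark}

\section{The classes in the Prym variety.}\label{SecClasses}

We keep the assumptions $\rho=0$ and $0<2r<d$. It remains to pass from $\ti C^d$ to $P$. Let $\ell$ be the class of the Poincar\'e bundle on $\ti J\times\ti J$. For $\chi\ne1$ define
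$$\mc F_\chi\colon A_r(\ti J)_\bC\to A_r(\ti C^d)_\bC,\qquad\mc F_\chi(x)=e_\chi\,\sigma^*p_{2*}(p_1^*x\cdot\ell^d).$$
We apply $\mc F_\chi$ also to cycles on $P$, by pushing them forward to $\ti J$. This push-forward preserves the Beauville degree.

\begin{lemma}\label{transfer}
The map $\mc F_\chi$ vanishes in all Beauville degrees other than $d-2r$. If $Z\in A_r(\ti C^d)_\bC$ has type $\chi'\ne1$, then $\mc F_\chi(\sigma_*Z)=\pm(d!)^2e_\chi Z$.
\end{lemma}

\begin{proof}
From $(k\times1)^*\ell=k\ell$ we get $\mc F_\chi\circ k_*=k^d\mc F_\chi$, which proves the first statement.

For the second, we have $\mc F_\chi(\sigma_*Z)=e_\chi\,p_{2*}\big(p_1^*Z\cdot(\sigma\times\sigma)^*\ell^d\big)$. On $\ti C^d\times\ti C^d$,
$$(\sigma\times\sigma)^*\ell=\pm\sum_{i,j}(\Delta_{ij}-o_i-o'_j).$$
Here $\Delta_{ij}$ is the divisor where the $i^{\mathrm{th}}$ coordinate of the source equals the $j^{\mathrm{th}}$ coordinate of the target, and $o_i,o'_j$ are the pull-backs of the base point by these coordinates. Modulo algebraic equivalence, $o_i$ and $o'_j$ are invariant under $G^d\times G^d$.

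Expand the $d^{\mathrm{th}}$ power. If a source index occurs in no diagonal of a monomial, then the monomial is invariant under the corresponding copy of $G$. It contributes zero, because $\chi'\ne1$. If a target index occurs in no diagonal, the contribution is killed by $e_\chi$. The remaining monomials are the graphs of the $d!$ permutations, each with coefficient $\pm d!$ and all with the same sign. They act trivially on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroMain}]
Let $\chi,\chi'\ne1$. By (\ref{sigmaZ}) and Lemma \ref{transfer}, $\mc F_\chi(v_{\chi'}(L))$ is $\pm d!\,Z_\chi(L)$ if $\chi'=\chi$, and is zero otherwise. The theorem now follows from Theorem \ref{independent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{IntroCor}]
The case $\rho>0$ is Theorem \ref{IntroPositive}. Otherwise the Brill-Noether theorem shows that $\rho=0$ and that the series is a complete series $|L|$. Since $\min\{r+1,b\}\le\sqrt g$, Theorem \ref{independent} applies to a faithful character $\chi$. We have
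$$[V_i(L)]_{(d-2r)}-[V_k(L)]_{(d-2r)}=\frac1N\sum_{\chi'\ne1}\big(\chi'(\tau^{-i})-\chi'(\tau^{-k})\big)\,v_{\chi'}(L).$$
For $i\ne k$, therefore, $\mc F_\chi$ takes $[V_i(L)]-[V_k(L)]$ to a non-zero multiple of $Z_\chi(L)$. In particular this difference is non-zero.

For the last assertion we work with the geometric generic curve. The number (\ref{Castelnuovo}) is at least $2$. By Lemma \ref{monodromy}, some element of $\Pi$ fixes the cover and takes $L$ to a series $L'\ne L$. It lifts to a semilinear automorphism of $\ti C$ commuting with $G$. The induced automorphism of $A(P)$ fixes the class of the Abel-Prym curve and commutes with the operations defining the tautological ring. So it fixes every tautological class. On the other hand, it takes $[V_i(L)]-[V_k(L)]$ to a difference of special subvarieties of $L'$. The two differences are distinct, because $Z_\chi(L)$ and $Z_\chi(L')$ are independent.
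\end{proof}

\subsection*{Example 1}
Let $r=1$, so that $g=2b$ and the series are the pencils of minimal degree $b+1$. Corollary \ref{IntroCor} applies to every $N\ge3$. For odd $N$ every non-trivial character has order at least $3$, and Theorem \ref{IntroMain} gives
$$\dim A_1(P)_{(b-1)}\ \ge\ \frac{N-1}{b+1}\binom{2b}{b}.$$

\subsection*{Example 2}
Let $b=r+1$, so that $g=(r+1)^2$ and $d=g-1$. The special subvarieties have dimension $\sqrt g-1$, and for $N>\sqrt g$ they are distinguished by their components of Beauville degree $(\sqrt g-1)^2$. A very general curve of genus $16$ has $24024$ series $g^3_{15}$. On the $60$-dimensional Prym variety of a cyclic cover of degree $5$, they give $96096$ independent classes in $A_3(P)_{(9)}$.

\begin{thebibliography}{KKMS}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003), 3547--3618.

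\bibitem[Ar]{Ar} M. Arap, \emph{Algebraic cycles on Prym varieties}, Math. Ann. 353 (2012), 707--726; arXiv:0910.3931.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[Be82]{Be82} A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. 45 (1982), 357--383.

\bibitem[Be86]{Be86} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986), 647--651.

\bibitem[Ce]{Ce} G. Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. 117 (1983), 285--291.

\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem[EH83]{EH83} D. Eisenbud, J. Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

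\bibitem[EH87]{EH87} D. Eisenbud, J. Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 65--87.

\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Algebraic cycles on generic abelian varieties}, Compositio Math. 100 (1996), 101--119.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[No]{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993), 349--373.

\bibitem[PZ]{PZ} D. Patel, Y. Zhang, \emph{Algebraicity of Hodge classes on some generalized Prym varieties}, arXiv:2506.13729.

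\bibitem[Sc]{Sc} C. Schoen, \emph{Hodge classes on self-products of a variety with an automorphism}, Compositio Math. 65 (1988), 3--32.

\bibitem[Vo]{Vo} C. Voisin, \emph{Infinitesimal invariants for cycles modulo algebraic equivalence and $1$-cycles on Jacobians}, Algebr. Geom. 1 (2014), 140--165; arXiv:1304.4095.

\bibitem[We]{We} G. Welters, \emph{Abel-Jacobi isogenies for certain types of Fano threefolds}, Math. Centre Tracts 141, Amsterdam, 1981.

\end{thebibliography}

\end{document}
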